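\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\pre}[1]{{}^\bullet{#1}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\pr}{\mathsf{prod}}
\newcommand{\co}{\mathsf{cons}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\sm}{\setminus}

\begin{document}

\title[Solvability of Peg Solitaire on Trees]{Solvability of Peg Solitaire
on Trees and on Graphs of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the trees which are solvable in peg solitaire and show that
they can be recognised in polynomial time. The question goes back to the
introduction of peg solitaire on graphs by Beeler and Hoilman, and had been
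answered only for special families of trees. The basis is a theorem valid on
every board, the classical ones included: a multiset of jumps can be arranged
into a legal game if and only if it satisfies the state equation and a cut
condition. On graphs this yields a criterion involving just four integers per
edge. As a consequence, reachability between positions, solvability, the
solitaire number and the fool's solitaire number can be determined in time
$n^{O(k)}$ on graphs with $n$ vertices and treewidth $k$. We also show that
reachability is $\mathrm{W}[1]$-hard in the parameter $k$.
\end{abstract}

\maketitle

\section*{Introduction}

Peg solitaire is a one-player game whose mathematical study dates back to
Leibniz. A move consists in jumping a peg over an adjacent one into a hole,
and removing the peg which has been jumped over. Beeler and
Hoilman~\cite{BH11} transferred the game to arbitrary graphs, where a jump can
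follow any path with three vertices. They called a graph \emph{solvable} if
some position with a single hole can be reduced to a single peg.

A graph is solvable as soon as one of its spanning trees is, and the problem
of determining the solvable trees has been central to the subject from the
start (see, e.g.,~\cite{BW15,BGH17,WK20}). Answers are known for trees of
diameter at most four and for several special families. To our knowledge, no
criterion and no polynomial-time algorithm was available for all trees. On
general graphs, solvability from a given hole is NP-complete~\cite{IT20}. The
literature is discussed in Section~\ref{se:conclusion}.

Two difficulties have to be overcome. The first concerns the \emph{order} of
the jumps. Counting the pegs which enter and leave each vertex gives a linear
system, the state equation, but a solution need not correspond to a game. Even
for the classical boards, the known tests of this kind can only show that a
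problem is infeasible~\cite{Ram08}. The second concerns \emph{decomposition}.
The two sides of an edge in a tree can interact an unbounded number of times,
so that recording the history of their interaction leads to exponentially many
cases.

In the first part of the paper we eliminate the order. Consider a set $S$ of
vertices, each of which receives a peg at some time. If $S$ is initially full,
then some jump must lead out of $S$ before the first arrival. If $S$ is finally
empty, then some jump must lead out of $S$ after the last arrival. We prove
that there is no other obstruction: a solution of the state equation which
provides these jumps for every $S$ can always be played
(Theorem~\ref{th:order}). The argument only uses the fact that a jump produces
a single peg, and we present it for the Petri nets having this property.

In the second part we show that, on a graph, one can also forget which starting
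vertex of a jump goes with which landing vertex. What remains is a labelling of
the edges, in terms of which we characterise the solvable graphs
(Theorem~\ref{th:criterion} and Corollary~\ref{co:solvable}). Parts of a graph
can then be composed by looking only at a few integers for each shared vertex.
This gives a polynomial-time algorithm for trees and for every class of bounded
treewidth (Theorem~\ref{th:algorithm}). Finally we prove that, under standard
assumptions, the exponent in the running time for reachability has to grow with
the treewidth (Theorem~\ref{th:hard}).

We assume familiarity with tree decompositions (see~\cite{Bod98}). No knowledge
of Petri nets is needed.

\section{Peg Solitaire and Merge Nets}
\label{se:nets}

We write $[\varphi]$ for the number which is $1$ if $\varphi$ holds and $0$
otherwise. For a numerical function $a$ on a finite set we let
$a(S)=\sum_{x\in S}a(x)$, and we use the same convention in each argument of a
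function of two variables. Throughout, $G=(V,E)$ is a finite simple graph with
$n$ vertices.

\begin{defi}[peg solitaire on a graph]
A \emph{position} is a set $M\subseteq V$. Its elements carry \emph{pegs} and
the other vertices are \emph{holes}. A \emph{jump} from $x$ over $y$ onto $z$
is a triple $(x,y,z)$, where $x$ and $z$ are distinct neighbours of $y$. It is
\emph{legal} at $M$ if $x,y\in M$ and $z\notin M$, and then it leads to
$(M\sm\{x,y\})\cup\{z\}$. A \emph{game} is a possibly empty sequence of
successive legal jumps. We write $M\Rightarrow M'$ if some game leads from $M$
to $M'$.

The graph is \emph{solvable} if $V\sm\{h\}\Rightarrow\{f\}$ for some $h,f\in V$,
and \emph{freely solvable} if such an $f$ exists for every $h$. Among the
positions reachable from a position with one hole, the least size is the
\emph{solitaire number} of $G$, and the greatest size of one without legal
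jumps is the \emph{fool's solitaire number}~\cite{BR12}.
\end{defi}

A jump consumes some tokens and produces exactly one, on a place which has to
be empty. We isolate this feature in the next definition.

\begin{defi}[merge net]
A \emph{merge net} consists of a finite set $P$ of places and a finite set of
transitions. Each transition $t$ has a set of \emph{inputs} $\pre t\subseteq P$
and one \emph{output} $\out(t)\in P\sm\pre t$. A \emph{marking} is a set
$M\subseteq P$. The transition $t$ is \emph{enabled} at $M$ if
$\pre t\subseteq M$ and $\out(t)\notin M$, and its \emph{firing} leads to
$(M\sm\pre t)\cup\{\out(t)\}$.
\end{defi}

Peg solitaire on $G$ is the merge net with places $V$ in which the jump
$(x,y,z)$ has inputs $x,y$ and output $z$. The classical boards are obtained by
keeping only the jumps along straight lines.

\begin{defi}[plans and exits]
\label{de:plan}
A \emph{plan} $X$ is a finite multiset of transitions. Its elements are called
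\emph{moves}, different copies of a transition being different moves. We denote
by $W_X$ the set of outputs of the moves, and by $\pr_X(v)$ and $\co_X(v)$ the
numbers of moves having $v$ as output and as an input, respectively. An
\emph{exit} of a set $S\subseteq P$ is a move with some input in $S$ and with
output outside $S$. The number of exits of $S$ in $X$ is denoted by
$\delta_X(S)$.

Given markings $M$ and $M'$, the plan is \emph{executable} if its moves can be
ordered into a firing sequence from $M$ to $M'$. It is \emph{balanced} if it
satisfies the state equation
\[
  [v\in M]+\pr_X(v)=[v\in M']+\co_X(v)\qquad\text{for all }v\in P.
\]
The \emph{requirement} of a set $S\subseteq P$ is
\[
  r(S)=[S\subseteq M]+[S\cap M'=\emptyset].
\]
\end{defi}

For instance, consider the tree consisting of an edge $uv$, a leaf $p$ attached
to $u$ and two leaves $q,h$ attached to $v$. Let $M=V\sm\{h\}$ and $M'=\{h\}$.
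The plan formed by $(p,u,v)$, $(q,v,u)$ and $(u,v,h)$ is balanced. It is not
executable, since only the third jump is legal at $M$, and after it neither of
the others is. Note that the set $\{u,v\}$ has requirement $2$ and only one
exit.

Recall that a set function $g$ is \emph{submodular} if
$g(S\cap T)+g(S\cup T)\le g(S)+g(T)$ for all $S,T$, and \emph{supermodular} if
the opposite inequality always holds.

\begin{lem}[uncrossing]
\label{le:uncross}
The function $\delta_X$ is submodular and $r$ is supermodular.
\end{lem}

\begin{proof}
An exit of $S\cap T$ or of $S\cup T$ is an exit of at least one of $S$ and $T$.
A move which is an exit of both $S\cap T$ and $S\cup T$ is an exit of both $S$
and $T$. Summing over the moves gives the first claim. Both summands of $r(S)$
have the form $[S\subseteq F]$ for a fixed set $F$, and such a function is
supermodular.
\end{proof}

The case of moves with a single input is the familiar submodularity of the
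number of arcs leaving a set in a digraph.

\section{Ordering Moves}
\label{se:order}

In this section we prove that a shortage of exits, as in the example above, is
the only reason why a balanced plan can fail.

\begin{thm}[ordering theorem]
\label{th:order}
Let $M$ and $M'$ be markings of a merge net. A plan $X$ is executable if and
only if it is balanced and
\[
  \delta_X(S)\ge r(S)\qquad\text{for every non-empty }S\subseteq W_X .
\]
\end{thm}

It is convenient to absorb the final marking into the plan. Add a new place
$\top$ and a new move $t_\top$ with inputs $M'$ and output $\top$. Let $X^+$ be
$X$ together with $t_\top$. For $S\subseteq P$ we have
$\delta_{X^+}(S)=\delta_X(S)+[S\cap M'\ne\emptyset]$. Thus the conditions of
the theorem can be rewritten as
\begin{align}
  [v\in M]+\pr_X(v)&=\co_{X^+}(v) &&\text{for all }v\in P,\label{eq:bal}\\
  \delta_{X^+}(S)&\ge 1+[S\subseteq M]
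     &&\text{for all non-empty }S\subseteq W_X.\label{eq:cut}
\end{align}
The marking $M'$ stays fixed, and we call the pair $(M,X)$ \emph{sound} if it
satisfies (\ref{eq:bal}) and~(\ref{eq:cut}). In the three lemmas below, exits
are always taken in $X^+$.

As a first step we order the moves in the ordinary token game of Petri nets,
where a place can hold any number of tokens and a move only needs a token on
each of its inputs. Read backwards, this is Esparza's characterisation of the
firing counts of communication-free nets~\cite{Esp97}. We include a proof.

\begin{lem}[stacking order]
\label{le:stack}
If $(M,X)$ is sound, then $X^+$ has a linear order such that
\begin{enumerate}[\rm(1)]
\item if a move has an input $q\notin M$, then some earlier move has
  output $q$;
\item for $S\subseteq W_X$, every move with output in $S$ precedes some exit
  of $S$.
\end{enumerate}
\end{lem}

\begin{proof}
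It suffices to order $X$ so that it leads from $M$ to $M'$ in the ordinary
token game, and to append $t_\top$. Then (1) is clear. For (2), the last move
with output in $S$ leaves a token in $S$. This token is removed by a later
move, which is an exit of $S$.

We build the order from its end. Let $Y\subseteq X$ consist of the moves not
yet placed, and let $\mu(v)=[v\in M]+\pr_Y(v)-\co_Y(v)$. Call $v$
\emph{marked} if $\mu(v)>0$. Consider the digraph with an arc from $x$ to
$\out(t)$ for each $t\in Y$ and $x\in\pre t$. We maintain the following
invariant: $\mu\ge0$, and from every place of $W_Y$ some path, possibly empty,
leads to a marked place. Initially $Y=X$ and $\mu(v)=[v\in M']$. The places
reachable from a place of $W_X$ form a set $S\subseteq W_X$ with
$\delta_X(S)=0$. By~(\ref{eq:cut}) this set meets $M'$, so the invariant holds.

If $Y$ is non-empty, the invariant provides a marked place $z\in W_Y$. If $z$
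lies on a cycle, let $t$ be the move giving the arc which enters $z$ on some
simple cycle. Otherwise let $t$ be any move of $Y$ with output $z$. Remove $t$
from $Y$ and put it in front of the moves already placed. This decreases
$\mu(z)$ by one and increases $\mu$ by one on $\pre t$. Hence $\mu$ stays
non-negative, and firing $t$ leads from the new $\mu$ to the old one.

Consider the old path from an output of a remaining move to a marked place. If
it uses an arc of $t$, we stop it at the tail of the first such arc, which is
now marked. Otherwise it is still suitable, unless it ends in $z$ and $z$ is no
longer marked. In that case $z$ is the output of a remaining move. So, before
the removal, we had $\mu(z)=1$ and $\pr_Y(z)\ge2$, whence $\co_Y(z)\ge1$. If
$z$ was on a cycle, we extend the path along the chosen cycle up to an input of
$t$. If it was not, we extend the path by an arc $(z,z')$ and by the old path
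from $z'$. The latter avoids $z$, so it uses no arc of $t$ and ends in a place
which is still marked. Thus the invariant is preserved.

When $Y$ becomes empty we have $\mu(v)=[v\in M]$, as needed.
\end{proof}

We now take into account that a place holds at most one token. The danger is to
fill the last hole of a set which has only one exit left.

\begin{defi}[bridges and safe moves]
Let $(M,X)$ be sound. A move of $X^+$ is a \emph{bridge} if it is the only exit
of some non-empty subset of $W_X$. For $z\in W_X\sm M$, a set $S\subseteq W_X$
is \emph{$z$-critical} if $S\sm M=\{z\}$ and $\delta_{X^+}(S)=1$. A move with
output $z$ is \emph{safe} if it is the only move with output $z$, or if it has
an input in every $z$-critical set.
\end{defi}

\begin{lem}[existence of safe moves]
\label{le:safe}
If $(M,X)$ is sound, then every $z\in W_X\sm M$ is the output of a safe move.
\end{lem}

\begin{proof}
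We can assume that there is a $z$-critical set. If $S$ and $T$ are
$z$-critical, then $\delta_{X^+}(S\cap T)+\delta_{X^+}(S\cup T)\le2$ by
Lemma~\ref{le:uncross}, and both terms are positive by~(\ref{eq:cut}). Hence
$S\cap T$ is $z$-critical, and there is a $z$-critical set $K$ contained in all
the others.

If $K=\{z\}$, then $\co_{X^+}(z)=1$, so $\pr_X(z)=1$ by~(\ref{eq:bal}), and the
only move with output $z$ is safe. Otherwise $K\sm\{z\}$ is a non-empty subset
of $M$, and by~(\ref{eq:cut}) it has at least two exits. At most one of them is
an exit of $K$. Any other has output $z$ and an input in $K$, and thus it is
safe.
\end{proof}

The next lemma is the heart of the proof. A safe move need not be enabled, so
we trace its missing inputs backwards. If we start before the earliest bridge,
no critical set can get in the way.

\begin{lem}[progress]
\label{le:progress}
If $(M,X)$ is sound and $X$ is non-empty, then some move of $X$ is enabled at
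$M$, is safe and is not a bridge.
\end{lem}

\begin{proof}
Fix an order as in Lemma~\ref{le:stack}. The set $W_X$ has an exit
by~(\ref{eq:cut}), and this can only be $t_\top$. So bridges exist. Let $e$ be
the earliest one, and let $S\subseteq W_X$ be a non-empty set whose only exit
is $e$. By~(\ref{eq:cut}) there is a place $z\in S\sm M$. Let $t_0$ be a safe
move with output $z$, given by Lemma~\ref{le:safe}. By Lemma~\ref{le:stack}(2),
$t_0$ precedes $e$.

As long as $t_i$ has an input outside $M$, use Lemma~\ref{le:stack}(1) to
choose an earlier move $t_{i+1}$ having this input as its output. The sequence
ends with a move $t_m$ all of whose inputs are in $M$. All of $t_0,\dots,t_m$
have their outputs outside $M$, so $t_m$ is enabled. They all precede $e$, so
none of them is a bridge.

It remains to see that $t_m$ is safe when $m>0$. Let $q=\out(t_m)$. The move
$t_{m-1}$ has $q$ as an input, and its output is outside $M\cup\{q\}$. Hence it
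is an exit of every $q$-critical set. Since it is not a bridge, there is no
$q$-critical set, and $t_m$ is safe.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:order}]
Suppose that $X$ is ordered into a firing sequence from $M$ to $M'$. Clearly
$X$ is balanced. Let $S\subseteq W_X$ be non-empty, and let $t$ and $t'$ be the
first and the last move with output in $S$. If $S\subseteq M$, then $\out(t)$
is emptied by a move before $t$, which is an exit of $S$. If
$S\cap M'=\emptyset$, then $\out(t')$ is emptied by a move after $t'$, which is
also an exit of $S$. When both cases occur the two exits are different. Hence
$\delta_X(S)\ge r(S)$.

Conversely, let $(M,X)$ be sound. We argue by induction on $|X|$. If $X$ is
empty, then $M=M'$ by~(\ref{eq:bal}). Otherwise, let $t$ be given by
Lemma~\ref{le:progress} and let $z=\out(t)$. Let $M_1$ be the marking after
firing $t$, and let $X_1$ be $X$ without $t$. It suffices to show that
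$(M_1,X_1)$ is sound. Equation~(\ref{eq:bal}) is clearly preserved.
For~(\ref{eq:cut}), take a non-empty set $S\subseteq W_{X_1}\subseteq W_X$.
\begin{itemize}
\item \emph{The move $t$ is an exit of $S$.} Then $t$ empties a place of $S$,
  so $S\not\subseteq M_1$ and only one exit is needed. One remains, because $t$
  is not a bridge.
\item \emph{The move $t$ is not an exit of $S$.} Then the number of exits is
  unchanged, and (\ref{eq:cut}) can fail only if $\delta_{X^+}(S)=1$ and
  $S\subseteq M_1$. Soundness of $(M,X)$ then gives $S\not\subseteq M$, so $S$
  is $z$-critical. As $S\subseteq M_1$, the move $t$ has no input in $S$. As
  $z\in S\subseteq W_{X_1}$, it is not the only move with output $z$. This
  contradicts the safety of $t$.\qedhere
\end{itemize}
\end{proof}

Observe that the cut condition can be tested in polynomial time. A violating
set $S$ has at most one exit. The places reachable from a fixed $v\in S$ along
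moves other than this exit form a violating subset of $S$. So it is enough to
inspect one set for each choice of a place in $W_X$ and of at most one move.

\section{Solvability and Edge Labellings}
\label{se:labelling}

We now return to graphs. A plan assigns a number to each path with three
vertices, and at a vertex of large degree these numbers tie together all pairs
of branches. We show that it is enough to know their sums along the edges.

\subsection{The Criterion}

In the next definition, $a(x,y)$ stands for the number of jumps from $x$ over
$y$, and $b(y,z)$ for the number of jumps over $y$ onto $z$.

\begin{defi}[labelling]
\label{de:labelling}
Let $M$ and $M'$ be positions. A \emph{labelling} for $(M,M')$ is a pair of
functions $a,b:V\times V\to\nat$, vanishing on pairs of non-adjacent vertices,
such that for all vertices $x,y,v$
\begin{enumerate}[({L}1)]
\item $a(V,y)=b(y,V)$, the common value being denoted by $c(y)$;
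\item $a(x,y)+b(y,x)\le c(y)$;
\item $[v\in M]+b(V,v)=[v\in M']+c(v)+a(v,V)$.
\end{enumerate}
Let $W=\{z: b(V,z)>0\}$ and, for $S\subseteq V$, let
\[
  \kappa_y(S)=
  \begin{cases}
    b(y,V\sm S) & \text{if } y\in S,\\
    \min\{a(S,y),\,b(y,V\sm S)\} & \text{if } y\notin S.
  \end{cases}
\]
The labelling is \emph{connected} if $\sum_{y\in V}\kappa_y(S)\ge r(S)$ for
every non-empty $S\subseteq W$.
\end{defi}

The jump counts of a game form a labelling, which we say is \emph{induced} by
the game. In particular, (L2) holds because no jump lands where it started.
Moreover, $\kappa_y(S)$ is an upper bound for the number of exits of $S$ among
the jumps over $y$.

\begin{thm}[labelling criterion]
\label{th:criterion}
A labelling for $(M,M')$ is induced by a game from $M$ to $M'$ if and only if
it is connected.
\end{thm}

\begin{cor}[solvable graphs]
\label{co:solvable}
A graph, and in particular a tree, is solvable if and only if there are
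vertices $h,f$ and a labelling for $(V\sm\{h\},\{f\})$ such that
\[
  \sum_{y\in V}\kappa_y(S)\ \ge\ 2-[h\in S]-[f\in S]
  \qquad\text{for every non-empty }S\subseteq W .
\]
\end{cor}

As an illustration, take the double star with adjacent centres $u$ and $v$,
carrying $L$ and $R$ leaves respectively, where $1\le R\le L\le R+1$. Let
$a(x,y)=1$ for each leaf $x$ and its neighbour $y$, let $b(u,v)=L$ and
$b(v,u)=R$, and let all other values be $0$. Choose $h=v$, and choose $f=u$ if
$L=R$ and $f=v$ otherwise. Then (L1)--(L3) hold and $W=\{u,v\}$. For the sets
$\{u\}$, $\{v\}$ and $\{u,v\}$ the left-hand side is $L$, $R$ and $0$, which
suffices in each case. These double stars are known to be solvable, while those
with $L>R+1$ are not~\cite{BH12}.

\subsection{Proof of the Criterion}

We first interpret the functions $\kappa_y$ as cut functions.

\begin{defi}[flow graph]
The \emph{flow graph} of a labelling has two nodes $y$ and $\hat y$ for each
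$y\in V$. It has $a(x,y)$ parallel arcs from $x$ to $\hat y$, $c(y)$ parallel
arcs from $y$ to $\hat y$, and $b(y,z)$ parallel arcs from $\hat y$ to $z$.
\end{defi}

\begin{lem}[cuts of the flow graph]
\label{le:flow}
Each $\kappa_y$ is submodular. Moreover, $\sum_y\kappa_y(S)$ is the least
number of arcs leaving a set $U$ of nodes with $U\cap V=S$.
\end{lem}

\begin{proof}
Let $U\cap V=S$. Among the arcs incident with $\hat y$, the number of those
leaving $U$ is $b(y,V\sm S)$ if $\hat y\in U$, and $a(S,y)+c(y)[y\in S]$
otherwise. The smaller of these values is $\kappa_y(S)$. Every arc is incident
with exactly one node $\hat y$, and the second claim follows. For the first,
choose sets $U$ and $U'$ attaining $\kappa_y(S)$ and $\kappa_y(T)$. The sets
$U\cap U'$ and $U\cup U'$ are candidates for $\kappa_y(S\cap T)$ and
$\kappa_y(S\cup T)$, and we conclude by submodularity of the cut function of
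the arcs incident with $\hat y$.
\end{proof}

To recover a plan we have to pair, at each vertex $y$, the starting vertices
with the landing vertices without losing exits. The main assertion of the next
lemma is an instance of Frank's theorem on covering supermodular functions by
digraphs with prescribed degrees~\cite{Fra94} (see also~\cite{BF18}). We prove
it in the form which we need. A pair $(x,z)$ \emph{leaves} $S$ if $x\in S$ and
$z\notin S$.

\begin{lem}[pairing]
\label{le:pairing}
Let $a,b:V\to\nat$ satisfy $a(V)=b(V)=\gamma$. Let $p$ be an integer-valued
function on the non-empty subsets of some $V_0\subseteq V$, such that
\begin{align*}
  p(S)+p(T)&\le p(S\cap T)+p(S\cup T) &&\text{whenever }S\cap T\ne\emptyset,\\
  p(S)&\le\min\{a(S),\,b(V\sm S)\} &&\text{for all }S.
\end{align*}
Then there is a multiset of $\gamma$ ordered pairs, in which each $x$ occurs
$a(x)$ times as first and $b(x)$ times as second component, such that at least
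$p(S)$ pairs leave each non-empty $S\subseteq V_0$. If $a(x)+b(x)\le\gamma$ for
all $x$, then pairs of the form $(x,x)$ can be avoided.
\end{lem}

\begin{proof}
We prove the first assertion by induction on $\gamma$. If $\gamma=0$ then
$p\le0$. Otherwise fix $z$ with $b(z)>0$. Call a non-empty $S\subseteq V_0$
\emph{$a$-tight} if $z\in S$ and $p(S)=a(S)$, and \emph{$b$-tight} if
$z\notin S$ and $p(S)=b(V\sm S)$.

For $a$-tight sets $S$ and $T$ we have
\[
  a(S)+a(T)\le p(S\cap T)+p(S\cup T)\le a(S\cap T)+a(S\cup T)=a(S)+a(T),
\]
so $S\cup T$ is $a$-tight. Let $A$ be the union of all $a$-tight sets. It is
empty or $a$-tight. Two $b$-tight sets $S$ and $T$ cannot be disjoint, for then
\[
  \gamma\ge a(S)+a(T)\ge p(S)+p(T)=2\gamma-b(S\cup T)\ge\gamma+b(z).
\]
The calculation made for $a$-tight sets, with $b(V\sm\cdot)$ in place of $a$,
therefore shows that $S\cap T$ is $b$-tight.

We claim that some $x$ with $a(x)>0$ lies outside $A$ and inside all $b$-tight
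sets.
\begin{itemize}
\item Suppose that there is no $b$-tight set. It suffices to see that
  $a(A)<\gamma$. This is clear if $A$ is empty, and otherwise
  $a(A)=p(A)\le b(V\sm A)\le\gamma-b(z)$.
\item Otherwise let $B$ be the smallest $b$-tight set. Since
  $a(B)\ge p(B)\ge b(z)$, there is $x\in B$ with $a(x)>0$. Moreover $A$ and $B$
  are disjoint, as otherwise $z\in A\sm B$ and
  \[
    a(A)+b(V\sm B)\le a(A\cap B)+b(V\sm(A\cup B))\le a(A)+b(V\sm B)-b(z).
  \]
\end{itemize}

Select the pair $(x,z)$, decrease $a(x)$ and $b(z)$ by one, and replace $p(S)$
by $p(S)-[x\in S,\,z\notin S]$. The first hypothesis on $p$ is preserved, since
we subtract a submodular function. The bound $p(S)\le a(S)$ could be destroyed
only for an $a$-tight set containing $x$. The bound $p(S)\le b(V\sm S)$ could
be destroyed only for a $b$-tight set not containing $x$. Neither exists, and
the inductive hypothesis provides the other pairs.

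For the last assertion, suppose that a pair $(x,x)$ occurs. At most
$a(x)+b(x)-1<\gamma$ pairs involve $x$, so some pair $(x',z')$ does not.
Replace these two pairs by $(x',x)$ and $(x,z')$. Any set left by $(x',z')$ is
left by one of the new pairs. The prescribed multiplicities are preserved and
the number of pairs with equal components decreases, so we conclude by
repeating this operation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:criterion}]
If the labelling is induced by a game with plan $X$, then $W=W_X$ and
$\sum_y\kappa_y(S)\ge\delta_X(S)$. So it is connected by
Theorem~\ref{th:order}.

Conversely, take a connected labelling. We treat the vertices $y$ one at a
time, choosing a multiset $X_y$ of jumps over $y$ with the counts $a(\cdot,y)$
and $b(y,\cdot)$. Let $g_y=\kappa_y$ before $y$ is treated and
$g_y=\delta_{X_y}$ afterwards. All these functions are submodular, by
Lemmas~\ref{le:uncross} and~\ref{le:flow}. We maintain the inequality
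\begin{equation}
\label{eq:inv}
  \sum_{y\in V}g_y(S)\ge r(S)\qquad\text{for all non-empty }S\subseteq W,
\end{equation}
which holds at the beginning by assumption.

To treat $y$, let $V_0=W\sm\{y\}$ and $p(S)=r(S)-\sum_{y'\ne y}g_{y'}(S)$. This
function is supermodular, and by~(\ref{eq:inv}) it satisfies
$p(S)\le\min\{a(S,y),b(y,V\sm S)\}$ for non-empty $S\subseteq V_0$. In view of
(L1) and (L2), Lemma~\ref{le:pairing} applies to $a(\cdot,y)$ and $b(y,\cdot)$,
and gives pairs $(x,z)$ of distinct neighbours of $y$. Let $X_y$ consist of the
corresponding jumps $(x,y,z)$. If $y\notin S$, the exits of $S$ in $X_y$ are
given by the pairs leaving $S$, so $\delta_{X_y}(S)\ge p(S)$. If $y\in S$, then
$\delta_{X_y}(S)=b(y,V\sm S)=\kappa_y(S)$. In both cases (\ref{eq:inv}) is
preserved.

At the end, the union $X$ of the multisets $X_y$ is balanced by (L3) and has
$W_X=W$. By~(\ref{eq:inv}) and Theorem~\ref{th:order} it is executable.
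\end{proof}

\subsection{A Local Form of the Criterion}

Connectedness refers to all subsets of $W$. For the algorithm we replace it by
a certificate which can be checked edge by edge. Intuitively, the certificate
records only the first and the last use of each node.

\begin{defi}[timing]
\label{de:timing}
The \emph{active} nodes of the flow graph are the vertices of $W$ and the nodes
$\hat y$ with $c(y)>0$. Note that the head of every arc is active. A
\emph{timing} assigns numbers $\alpha(u),\omega(u)\in\{1,\dots,2n\}$ to each
active node $u$, and selects some arcs, as follows.
\begin{enumerate}[({T}1)]
\item For $v\in W$ we have $\alpha(v)<\omega(v)$.
\item Each active node $u\notin V\sm M$ has one \emph{early} arc, going from
  $u$ to a node $u'$ with $\alpha(u')<\alpha(u)$.
\item Each active node $u\notin M'$ has one \emph{late} arc, going from $u$ to
  a node $u'$ with $\omega(u')>\omega(u)$.
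\item If $u$ has both arcs and $\alpha(u)<\omega(u)$, then they are different,
  though possibly parallel.
\end{enumerate}
\end{defi}

\begin{prop}[local criterion]
\label{pr:local}
We have $M\Rightarrow M'$ if and only if some labelling for $(M,M')$ has a
timing.
\end{prop}

\begin{proof}
Take a game from $M$ to $M'$ and its induced labelling. The game has fewer than
$n$ jumps, and we let the $i$-th one happen at time $2i$. We distribute the
arcs of the flow graph among the jumps, so that a jump $(x,y,z)$ owns one arc
$x\to\hat y$, one arc $y\to\hat y$ and one arc $\hat y\to z$.

For $v\in W$, let $\alpha(v)+1$ and $\omega(v)-1$ be the times of the first and
the last jump onto $v$. This gives (T1). If $c(y)>0$, let $\alpha(\hat y)$ and
$\omega(\hat y)$ be the times of the first and the last jump over $y$. The arcs
out of $\hat y$ owned by these two jumps satisfy (T2)--(T4). If $v\in W\cap M$,
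some jump removes the peg from $v$ before time $\alpha(v)$, and we take its arc
out of $v$ as the early arc. If $v\in W\sm M'$, some jump removes the peg from
$v$ after time $\omega(v)$, and we take its arc out of $v$ as the late arc.
These two jumps are different, so (T2)--(T4) hold at $v$ as well.

Conversely, consider a labelling with a timing. By Theorem~\ref{th:criterion}
and Lemma~\ref{le:flow}, it suffices to show that at least $r(S)$ arcs leave
each set $U$ for which $S=U\cap V$ is a non-empty subset of $W$. Inactive nodes
$\hat y$ are isolated, so we can assume that all nodes of $U$ are active. Let
$u\in U$ minimise $\alpha$ and let $u'\in U$ maximise $\omega$. If
$S\subseteq M$, then $u$ has an early arc, and this arc leaves $U$. If
$S\cap M'=\emptyset$, then $u'$ has a late arc, and this arc leaves $U$. When
both cases occur, the two arcs are different. This is obvious if $u\ne u'$. If
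$u=u'$, it follows from (T4), since
$\alpha(u)\le\alpha(v)<\omega(v)\le\omega(u)$ for any $v\in S$.
\end{proof}

\section{Composing Open Boards}
\label{se:compose}

In this section we search for a labelling with a timing by assembling the graph
from smaller parts. Proposition~\ref{pr:local} makes this possible, because a
part now affects its surroundings only through a few numbers at the shared
vertices. We fix the initial position $M$ and regard $M'$ as one of the
unknowns.

We first distribute all the data over the vertices and edges of $G$. A
\emph{bundle} is the possibly empty set of arcs of the flow graph with a given
tail and head. Each bundle gets two flags, saying whether it contains the early
arc and the late arc of its tail.

\begin{defi}[records]
A \emph{record of a vertex} $v$ consists of the bit $[v\in M']$, two numbers
$c(v),w(v)\in\{0,\dots,n\}$, the values of $\alpha$ and $\omega$ at $v$ and
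$\hat v$, and the flags of the bundle $v\to\hat v$. A \emph{record of an edge}
$xy$ consists of the four numbers $a(x,y)$, $a(y,x)$, $b(x,y)$, $b(y,x)$ in
$\{0,\dots,n\}$, and the flags of the four corresponding bundles.
\end{defi}

Here $w(v)$ stands for $b(V,v)$, and the values of $\alpha$ and $\omega$ at
inactive nodes are arbitrary elements of $\{1,\dots,2n\}$. The ranges are large
enough, since summing (L3) over $v$ gives $\sum_y c(y)=|M|-|M'|\le n$. There
are $n^{O(1)}$ records. An assignment of records describes a position $M'$ and
a labelling with a timing exactly when it satisfies the following conditions.

\begin{itemize}
\item \emph{Local tests}, each involving only one vertex, or one edge and its
  ends. These are (L2) for adjacent vertices, (T1) when $w(v)>0$, and three
  tests for each bundle. A flagged bundle is non-empty. It satisfies the
  inequality of (T2) or (T3) corresponding to each of its flags. If it has both
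  flags and $\alpha<\omega$ at its tail, then it has at least two arcs.
\item \emph{Eight sum conditions} at each vertex $v$. Four of them are
  \begin{gather*}
    a(V,v)=c(v),\qquad b(v,V)=c(v),\qquad b(V,v)=w(v),\\
    a(v,V)=[v\in M]+w(v)-[v\in M']-c(v).
  \end{gather*}
  The other four concern the numbers of early flags and of late flags on the
  bundles out of $v$ and out of $\hat v$. Each is $1$ if
  Definition~\ref{de:timing} asks for the arc in question, and $0$ otherwise.
\end{itemize}

The sum conditions say that the edges at $v$ contribute vectors in $\nat^8$,
determined by their records, which add up to a vector determined by the record
of $v$. We call the latter the \emph{demand} of $v$. The flags of the bundle
$v\to\hat v$ are accounted for in the demand. Records whose demand is not in
$\{0,\dots,n\}^8$ can be discarded.

\begin{defi}[open boards and their tables]
An \emph{open board} is a subgraph $H$ of $G$ together with a set $O$ of its
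vertices, called \emph{open}. The other vertices of $H$ are \emph{closed}.
Consider an assignment of records to $H$ which passes the local tests, and in
which the contributions of the edges of $H$ equal the demand at each closed
vertex and do not exceed it at any open vertex. Its \emph{summary} consists of
the records of the open vertices, the sum of the contributions at each open
vertex, and the number of closed vertices in $M'$. The \emph{table} of $(H,O)$
is the set of all such summaries.
\end{defi}

The following lemma says that boards with the same table are interchangeable
under the two operations used to build a graph.

\begin{lem}[composing tables]
\label{le:compose}
\leavevmode
\begin{enumerate}[\rm(1)]
\item Let $(H_1,O_1)$ and $(H_2,O_2)$ have no common edge, and let their common
  vertices be open in both. Then the table of $(H_1\cup H_2,O_1\cup O_2)$ can
  be computed from their tables.
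\item For $v\in O$, the table of $(H,O\sm\{v\})$ can be computed from that of
  $(H,O)$.
\end{enumerate}
In both cases the time is polynomial in $n$ and in the size of the given
tables.
\end{lem}

\begin{proof}
(1) An assignment to the union is a pair of assignments which agree on the
common vertices. Each local test takes place in one of the parts. A closed
vertex receives contributions only from its own part, and at a common vertex
the contributions of the two parts add up. Therefore we take all pairs of
summaries which agree on the records of the common vertices, add their sums and
their counters, and discard the results in which a demand is exceeded.

(2) Keep the summaries in which the sum at $v$ equals the demand of $v$. Add
the bit $[v\in M']$ to the counter and delete the data of $v$.
\end{proof}

We can now prove the main algorithmic result.

\begin{thm}[bounded treewidth]
\label{th:algorithm}
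Let $G$ be a connected graph with $n\ge2$ vertices and treewidth $k$. In time
$n^{O(k)}$ one can
\begin{enumerate}[\rm(1)]
\item decide whether $M\Rightarrow M'$ for given positions $M$ and $M'$, and if
  so find a game;
\item decide whether $G$ is solvable and whether it is freely solvable;
\item compute the solitaire number and the fool's solitaire number of $G$.
\end{enumerate}
\end{thm}

\begin{proof}
A rooted tree decomposition of width $k$ with $O(n)$ nodes can be found in time
$n^{O(k)}$~\cite{ACP87}. Assign each edge of $G$ to one bag containing its
ends. With a node $s$ associate the open board formed by the vertices in the
bags of the subtree of $s$ and by the edges assigned to these bags. Its open
vertices are those in the bag of $s$.

To build this board, start from the edgeless board on the bag of $s$ and glue
on the edges assigned to $s$, one by one. Then, for each child, close in its
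board the vertices outside the bag of $s$, and glue on the result. By the
defining properties of a tree decomposition, Lemma~\ref{le:compose} applies at
each stage. All boards have at most $k+1$ open vertices, so all tables have
size $n^{O(k)}$. The tables of the initial boards are obtained by enumeration.
After closing the bag of the root we have the table of $(G,\emptyset)$. By
Proposition~\ref{pr:local}, it lists the sizes of the positions reachable
from $M$.

For (1), allow only records whose bits agree with the given $M'$. A game is
found by trying each legal jump and repeating the test, for fewer than $n$
rounds. For (2) and for the solitaire number, run the procedure with
$M=V\sm\{h\}$ for each $h\in V$.

Finally, in a connected graph a position with at least one hole has no legal
jump if and only if it is an independent set. In fact, a component of the
subgraph induced by the pegs contains a vertex adjacent to a hole, and if the
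component has at least two vertices then this vertex can be jumped over. So the
fool's solitaire number is obtained by adding the local test that no edge has
both ends in $M'$.
\end{proof}

Trees have treewidth at most $1$, and planar graphs have treewidth
$O(\sqrt n)$ (see~\cite{Bod98}). We thus obtain the following.

\begin{cor}[trees and planar graphs]
Solvable trees can be recognised, and solved, in polynomial time. On planar
graphs, all the problems of Theorem~\ref{th:algorithm} can be solved in time
$2^{O(\sqrt n\log n)}$.
\end{cor}

\section{The Dependence on the Treewidth}
\label{se:hard}

It is natural to ask whether the running time could be improved to
$F(k)\,n^{O(1)}$. We show that for reachability this is unlikely.

An instance of \textsc{Unary Bin Packing} consists of positive integers
$s_1,\dots,s_m$ and $C$, given in unary, and a number $k$. The question is
whether items of these sizes fit into $k$ bins of capacity $C$. Jansen,
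Kratsch, Marx and Schlotter~\cite{JKMS13} proved that the problem is
$\mathrm{W}[1]$-hard in the parameter $k$. They also proved that, under the
Exponential Time Hypothesis (ETH), it cannot be solved in time
$F(k)\,N^{o(k/\log k)}$ for any computable $F$, where $N$ is the input length.

\begin{thm}[lower bound]
\label{th:hard}
Deciding $M\Rightarrow M'$ is $\mathrm{W}[1]$-hard when parameterised by the
pathwidth $k$ of the graph, even if $|M'|=1$. Under ETH it cannot be done in
time $F(k)\,n^{o(k/\log k)}$ for any computable $F$. The same holds for
treewidth.
\end{thm}

\begin{proof}
\emph{From tours to games.} Let $H$ be a graph with a positive integer
$\ell(v)$ at each vertex. A \emph{tour} is a connected multigraph on the
vertices of $H$, made of copies of edges of $H$, in which each $v$ has degree
$2\ell(v)$. Fix a vertex $o$ of $H$. By Euler's theorem, a tour exists if and
only if some closed walk from $o$ leaves each $v$ exactly $\ell(v)$ times.

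Let $G$ be obtained by attaching $\ell(v)$ new leaves to each vertex $v$. Let
$M$ consist of $o$ and all new leaves, and let $M'=\{o\}$. A game from $M$ to
$M'$ has as many jumps as there are new leaves, and a leaf can be emptied only
by a jump starting from it. Hence every jump starts from a new leaf, each new
leaf is used once, and no jump lands on one. So there is always exactly one peg
on $H$, and each jump transfers it from a vertex $y$ to a neighbour in $H$,
using up a leaf of $y$. This traces a closed walk as above, and conversely each
such walk can be played. Thus $M\Rightarrow M'$ if and only if $H$ has a tour.

\emph{The construction.} Take an instance of \textsc{Unary Bin Packing}.
Discarding trivial instances and adding items of size $1$, we can assume that
$k\le m$ and $\sum_i s_i=kC$. The graph $H$ has \emph{hubs}
$B_1,\dots,B_k,I_1,\dots,I_m$, with
\[
  \ell(B_j)=C+1,\qquad \ell(I_i)=(k-1)s_i+1 .
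\]
All other vertices have $\ell=1$. The hubs are joined in this cyclic order into
a \emph{ring}, by paths with three new internal vertices each.

A \emph{switch} consists of an upper path $u_1u_2u_3u_4$, a lower path
$v_1v_2v_3v_4$ and four \emph{rungs} $u_tw_tv_t$. This is the exclusive-or
gadget familiar from Hamiltonian cycle reductions~\cite{GJT76}. For each pair
$(i,j)$ take new switches $Q_1,\dots,Q_{2s_i-1}$, and add edges so as to form
$2s_i$ cycles, called \emph{lines}. Line $t$ starts at a hub, follows the lower
path of $Q_{t-1}$ if $t>1$, then follows the upper path of $Q_t$ if $t<2s_i$,
and returns to the same hub. This hub is $B_j$ for odd $t$ and $I_i$ for even
$t$.

The graph $G$ has polynomial size and pathwidth at most $k+O(1)$. To see this,
put all the $B_j$ in every bag and sweep along the ring. On reaching $I_i$,
keep it in the bag and sweep through its $k$ chains of switches in turn, two
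consecutive switches at a time. The new leaves need one more vertex per bag.

\emph{Correctness.} Consider a tour. An edge between two vertices which are not
hubs is used at most once, as otherwise its ends would form a component. It
follows that each edge of a rung or of the ring is used exactly once. Each
vertex $u_t$ or $v_t$ thus has exactly one more incident edge in the tour, and
along a line the edges are alternately used once and unused. A line has five or
nine edges, so its first and last edges are both used or both unused. We call
it \emph{on} or \emph{off} accordingly.

If both lines through a switch were on, then $u_2u_3$, $v_2v_3$ and two rungs
would form a component. If both were off, then $u_1u_2$, $v_1v_2$ and two rungs
would form a component. So, for each $(i,j)$, the lines which are on are either
the $s_i$ odd ones or the $s_i$ even ones. In the first case we put item $i$
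into bin $j$. The degree of a hub is $2$ plus twice the number of its lines
which are on. Hence the degree of $I_i$ says that item $i$ is put into exactly
one bin, and the degree of $B_j$ says that bin $j$ has load $C$.

Conversely, in a packing every bin has load $C$, and the packing determines a
choice of edges as above with the right degrees. A switch whose upper line is
on is traversed as
\[
  u_1\,w_1\,v_1\,v_2\,w_2\,u_2\,u_3\,w_3\,v_3\,v_4\,w_4\,u_4 ,
\]
and symmetrically if its lower line is on. So each line which is on gives a
cycle through its hub covering its switches. These cycles cover all switches,
and together with the ring they form a tour.
\end{proof}

\section{Conclusions and Related Work}
\label{se:conclusion}

Peg solitaire on graphs was introduced in~\cite{BH11}. Earlier work on the
solvability of trees proceeds family by family. It covers, among others, double
stars~\cite{BH12}, all trees of diameter four~\cite{BW15}, several classes of
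caterpillars~\cite{BGH17} and banana trees~\cite{WK20}. For such families it
gives explicit conditions on the parameters of the tree. Our answer is of a
different form: it is a criterion on edge labellings, rather than a closed
formula. It applies to every tree and can be decided in polynomial time.

Concerning complexity, the game is NP-complete on square boards with an
arbitrary initial position~\cite{UI90}, and on graphs with a single given
hole~\cite{IT20}. On a line, the positions reducible to one peg form a regular
language~\cite{ME00}. Ravikumar~\cite{Rav04} obtained the analogous result for
rectangular boards of fixed width. His argument rests on the fact that, on such
boards, each cell changes a bounded number of times during a game. This fails
for trees, as the double stars in Section~\ref{se:labelling} show.

The state equation underlies the classical tests for infeasibility, from pagoda
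functions~\cite{BCG82} and the solitaire cone~\cite{AD01} to integer
programming~\cite{KM01}. Ramar\'e~\cite{Ram08} presents these tests in a common
framework, adds a stronger quadratic one, and notes the lack of any non-trivial
sufficient condition. Theorem~\ref{th:order} supplies a condition on unordered
jumps which is both necessary and sufficient. The closest result known to us in
this direction is due to Gual\`a, Leucci, Natale and Tauraso~\cite{GLNT16}.
They show that the solitaire army problem is feasible whenever its integer
relaxation is. There one is free to choose the initial pegs within a given
region, whereas here both positions and the multiset of jumps are prescribed.

In Petri net terms, Theorem~\ref{th:order} is a counterpart, for places of
capacity one, of Esparza's theorem on communication-free nets~\cite{Esp97}.
After reversing the arcs, the latter corresponds to the summand
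$[S\cap M'=\emptyset]$ of the requirement. The new point is that the whole
effect of the capacities is captured by adding the summand $[S\subseteq M]$.
The resulting inequality has the shape of Edmonds' condition for two disjoint
branchings~\cite{Edm73}, rooted at the initial holes and at the final pegs, and
the uncrossing in Lemma~\ref{le:safe} is in the spirit of Lov\'asz's proof of
that theorem~\cite{Lov76}. The dynamic programming in Section~\ref{se:compose}
is of a standard kind. Upper and lower bounds similar to ours are known for
connected flows~\cite{MNSS21}, and bin packing has been used in a similar way
for orientation problems~\cite{BCW22}.

Some questions remain open. We have made no attempt to optimise the exponent of
the algorithm on trees, and it would be interesting to know how small it can be
made. The positions used in Theorem~\ref{th:hard} have many holes, so the
theorem does not exclude that solvability from a single hole is fixed-parameter
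tractable in the treewidth. Finally, Corollary~\ref{co:solvable} may help in
finding explicit conditions for further families, such as all caterpillars,
since games no longer have to be constructed by hand.

\begin{thebibliography}{99}

\bibitem{ACP87}
S.~Arnborg, D.~G. Corneil, and A.~Proskurowski.
Complexity of finding embeddings in a $k$-tree.
\emph{SIAM J. Algebraic Discrete Methods}, 8:277--284, 1987.

\bibitem{AD01}
D.~Avis and A.~Deza.
On the solitaire cone and its relationship to multi-commodity flows.
\emph{Math. Program.}, 90:27--57, 2001.

\bibitem{BGH17}
R.~A. Beeler, H.~Green, and R.~T. Harper.
Peg solitaire on caterpillars.
\emph{Integers}, 17:G1, 2017.

\bibitem{BH11}
R.~A. Beeler and D.~P. Hoilman.
Peg solitaire on graphs.
\emph{Discrete Math.}, 311(20):2198--2202, 2011.

\bibitem{BH12}
R.~A. Beeler and D.~P. Hoilman.
Peg solitaire on the windmill and the double star graphs.
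\emph{Australas. J. Combin.}, 53:127--134, 2012.

\bibitem{BR12}
R.~A. Beeler and T.~K. Rodriguez.
Fool's solitaire on graphs.
\emph{Involve}, 5(4):473--480, 2012.

\bibitem{BW15}
R.~A. Beeler and C.~A. Walvoort.
Peg solitaire on trees with diameter four.
\emph{Australas. J. Combin.}, 63(3):321--332, 2015.

\bibitem{BF18}
K.~B\'erczi and A.~Frank.
Supermodularity in unweighted graph optimization I: Branchings and matchings.
\emph{Math. Oper. Res.}, 43:726--753, 2018.

\bibitem{BCG82}
E.~R. Berlekamp, J.~H. Conway, and R.~K. Guy.
\emph{Winning Ways for Your Mathematical Plays}.
Academic Press, 1982.

\bibitem{Bod98}
H.~L. Bodlaender.
A partial $k$-arboretum of graphs with bounded treewidth.
\emph{Theoret. Comput. Sci.}, 209:1--45, 1998.

\bibitem{BCW22}
H.~L. Bodlaender, G.~Cornelissen, and M.~van~der Wegen.
Problems hard for treewidth but easy for stable gonality.
In \emph{Proceedings of WG 2022}, LNCS. Springer, 2022.

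\bibitem{Edm73}
J.~Edmonds.
Edge-disjoint branchings.
In \emph{Combinatorial Algorithms}, pages 91--96. Algorithmics Press, 1973.

\bibitem{Esp97}
J.~Esparza.
Petri nets, commutative context-free grammars, and basic parallel processes.
\emph{Fund. Inform.}, 31:13--25, 1997.

\bibitem{Fra94}
A.~Frank.
Connectivity augmentation problems in network design.
In \emph{Mathematical Programming: State of the Art 1994}, pages 34--63.
University of Michigan, 1994.

\bibitem{GJT76}
M.~R. Garey, D.~S. Johnson, and R.~E. Tarjan.
The planar Hamiltonian circuit problem is NP-complete.
\emph{SIAM J. Comput.}, 5:704--714, 1976.

\bibitem{GLNT16}
L.~Gual\`a, S.~Leucci, E.~Natale, and R.~Tauraso.
Large peg-army maneuvers.
In \emph{Proceedings of FUN 2016}. arXiv:1603.00898.

\bibitem{IT20}
K.~Ito and Y.~Takenaga.
Computational hardness of peg solitaire on graphs (in Japanese).
IEICE Information and Systems Society poster session, ISS-P-028, 2020.

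\bibitem{JKMS13}
K.~Jansen, S.~Kratsch, D.~Marx, and I.~Schlotter.
Bin packing with fixed number of bins revisited.
\emph{J. Comput. System Sci.}, 79:39--49, 2013.

\bibitem{KM01}
M.~Kiyomi and T.~Matsui.
Integer programming based algorithms for peg solitaire problems.
In \emph{Computers and Games}, volume 2063 of LNCS, pages 229--240.
Springer, 2001.

\bibitem{Lov76}
L.~Lov\'asz.
On two minimax theorems in graph.
\emph{J. Combin. Theory Ser. B}, 21:96--103, 1976.

\bibitem{MNSS21}
I.~Mannens, J.~Nederlof, C.~Swennenhuis, and K.~Szil\'agyi.
On the parameterized complexity of the connected flow and many visits TSP
problem.
In \emph{Proceedings of WG 2021}, LNCS. Springer, 2021.

\bibitem{ME00}
C.~Moore and D.~Eppstein.
One-dimensional peg solitaire, and duotaire.
arXiv:math/0008172, 2000.

\bibitem{Ram08}
O.~Ramar\'e.
A stronger model for peg solitaire, II.
arXiv:0801.0679, 2008.

\bibitem{Rav04}
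B.~Ravikumar.
Peg-solitaire, string rewriting systems and finite automata.
\emph{Theoret. Comput. Sci.}, 321:383--394, 2004.

\bibitem{UI90}
R.~Uehara and S.~Iwata.
Generalized Hi-Q is NP-complete.
\emph{Trans. IEICE}, E73:270--273, 1990.

\bibitem{WK20}
J.-H. de~Wiljes and M.~Kreh.
Peg solitaire on banana trees.
\emph{Bull. Inst. Combin. Appl.}, 90, 2020.

\end{thebibliography}

\end{document}
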